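\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DP}{\mathcal{D}}
\newcommand{\Lg}{\mathcal{L}_{\mathit{group}}}
\newcommand{\Lr}{\mathcal{L}_{\mathit{ring}}}
\newcommand{\Lm}{\mathcal{L}_{\mathit{mod}}}
\newcommand{\Lal}{\mathcal{L}_{\mathit{alg}}}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}

\begin{document}

\title{The Diophantine problem in module-finite rings and algebras via the multiplication table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study systems of equations in an algebra $R$, not necessarily associative, commutative or unitary, which is a finitely generated module over a finitely generated commutative ring. Garreta, Miasnikov and Ovchinnikov proved that if $R^2$ is infinite, then a ring of integers of a global field can be interpreted in $R$ by systems of equations. We give a short proof of their theorem, and show that the interpretation never needs scalar multiplication.

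Let $g$ be the multiplication table of a set of module generators of $R$. The matrices that are both left and right multiples of $g$ form an associative ring with identity $g$, whose definition is already a system of equations in $R$. One application of the Nullstellensatz leads from its center to a global field. The classical definability results needed from there on are proved in an appendix.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns systems of polynomial equations in rings and algebras that need not be associative, commutative or unitary. Garreta, Miasnikov and Ovchinnikov \cite{GMO} showed that, under a finiteness assumption, such systems encode the arithmetic of a ring of integers. Our purpose is to give a simpler proof of their theorem.

By a \emph{global field} we mean a finite extension $K$ of $\Q$ or of $\F_p(t)$. Its \emph{ring of integers} $O_K$ consists of the elements integral over $\Z$ or $\F_p[t]$, respectively. The \emph{Diophantine problem} $\DP(R)$ is to decide whether a finite system of equations with coefficients in $R$ can be solved in $R$.

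The problem $\DP(\Z)$ is undecidable by the work of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat}. Denef \cite{Denef} proved the same for $\F_p[t]$, and Shlapentokh for every $O_K$ of positive characteristic (see \cite{Shl}). Eisentr\"ager \cite{Eis03} reduced the case of infinite finitely generated commutative unitary rings to that of rings of algebraic integers. That case was settled by Koymans and Pagano \cite{KP} and by Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}; we do not use these two papers. On the non-commutative side, Kharlampovich and Myasnikov \cite{KM} treated free associative algebras and many group algebras.

We now state the result. A \emph{scalar ring} is an associative commutative unitary ring, and $\Lambda$ always denotes one. A $\Lambda$-\emph{algebra} is any $\Lambda$-module $R$ with a bilinear product. It is \emph{module-finite} if it is finitely generated as a $\Lambda$-module. We write $R^2$ for the additive span of all products, which is a submodule. The languages $\Lg=(+)$ and $\Lr=(+,\cdot)$ become $\Lm$ and $\Lal$ when the maps $x\mapsto\lambda x$, $\lambda\in\Lambda$, are added. Interpretability by systems of equations, or \emph{e-interpretability}, is recalled in Subsection \ref{s:interp}.

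\begin{theorem}[cf.\ {\cite[Theorems 1.1 and 1.2]{GMO}}]\label{t:main}
Let $R$ be a module-finite algebra over a finitely generated scalar ring $\Lambda$.
\begin{enumerate}
\item If $R^2$ is infinite, then the ring of integers $O$ of some global field is e-interpretable in $(R;\Lr)$, and $\DP(O)$ is Karp-reducible to $\DP(R;\Lr)$. For $\Lambda=\Z$ the field is a number field.
\item If $R^2$ is infinite and $\Lambda$ has positive characteristic, then one can take $O=\F_p[t]$ for some prime $p$, and $\DP(R;\Lr)$ is undecidable.
\item If $R^2$ is finite, then decidability of $\DP(R;\Lm)$ implies that of $\DP(R;\Lal)$ and $\DP(R;\Lr)$. If in addition $\Lambda=\Z$, all three problems are decidable.
\end{enumerate}
\end{theorem}

Items 1 and 2 hold a fortiori for $(R;\Lal)$. That is their form in \cite{GMO}, where the language $\Lr$ is obtained when $\Lambda$ is $\Z$ or a finite field.

\paragraph{From a multiplication table to a scalar ring.}
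As in \cite{GMO}, the central step is a statement about bilinear maps.

\begin{theorem}[cf.\ {\cite[Theorem 1.10]{GMO}}]\label{t:bilinear}
Let $\Lambda$ be Noetherian, let $f:A\times B\to C$ be a bilinear map of finitely generated $\Lambda$-modules, and let $J\subseteq\Lambda$ be the annihilator of $f(A,B)$. There is a scalar ring $\Theta\supseteq\Lambda/J$, module-finite over $\Lambda$, such that $(\Theta;\Lr)$ is e-interpretable in $(A,B,C;f,\Lg)$ and $(\Theta;\Lal)$ is e-interpretable in $(A,B,C;f,\Lm)$.
\end{theorem}

The only earlier proof of these results that we know is the one in \cite{GMO}, which builds on Myasnikov's rings of scalars \cite{Mya}. It makes $f$ full and non-degenerate, and then doubles it so that both arguments lie in one module $N$. It interprets the endomorphisms of $N$ through a finite presentation, cuts out the self-adjoint ones and then their center, and recovers composition from non-degeneracy.

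We replace these steps by one definition. Let $g=(f(a_i,b_j))$ be the table of values of $f$ on generators, let $M$ be the ring of square matrices over $\Lambda$ of the same size, and put
\[
E=Mg\cap gM,\qquad Pg\circ gQ=PgQ .
\]
Then $\Theta$ is the center of $E$. No endomorphisms or presentations are needed, and $f$ may be degenerate. Since presentations are what bring scalars into the interpretation in \cite{GMO}, we also obtain the smaller language.

The product $\circ$ is borrowed. For monoids it is the \emph{local divisor} of Diekert and Gastin \cite{DG}, which goes back to Meyberg's local algebras \cite{Mey}; see \cite{DK}. For non-degenerate $f$, the ring $E$ is a matrix model of the ring of adjoints of $f$ studied by Wilson \cite{Wil}. The ideas of expressing a product through values of $f$ and of testing centrality on generators are both in \cite{GMO}. What we add is the observation that the local divisor at $g$ is defined by equations as it stands.

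The passage from $\Theta$ to a global field is also shorter. In \cite[Section 5]{GMO}, which follows \cite{Eis03}, it goes through minimal primes, a case division by additive rank, Krull dimension and Noether normalization. Here it is Lemma \ref{l:global}. For $\Lambda=\Z$ the proof is then complete. For general $\Lambda$ one needs a classical fact about global fields, Proposition \ref{p:arith}, for which \cite{GMO} relies on \cite{Shl}. We could quote it too, but we prove it in Section \ref{s:appendix} from textbook number theory and the Davis--Putnam--Robinson--Matiyasevich theorem. No result of \cite{GMO} is used.

\section{Preliminaries}

\subsection{Definitions and interpretations by equations}\label{s:interp}

Let $\mathcal M$ be a structure, possibly with several sorts. Equations may always contain constants from $\mathcal M$, and rings carry the language $\Lr$ unless another is named. A set of tuples is \emph{e-definable} in $\mathcal M$ if it is a projection of the solution set of a finite system of equations. A structure $\mathcal A$ is \emph{e-interpretable} in $\mathcal M$ if there is a surjection from an e-definable set onto $\mathcal A$ under which equality, the relations and the graphs of the operations of $\mathcal A$ have e-definable preimages. For example, an e-definable subring is e-interpretable.

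In algorithmic statements, the coefficients from a finitely generated structure are given as terms in a fixed finite generating set.

\begin{lemma}\label{l:trans}
E-interpretability is transitive. If a finitely generated ring or semiring $\mathcal A$ is e-interpretable in $\mathcal M$, then $\DP(\mathcal A)$ is Karp-reducible, that is, many-one reducible in polynomial time, to $\DP(\mathcal M)$.
\end{lemma}

\begin{proof}
Given a system over the interpreted structure, introduce a variable for each subterm, so that each equation involves at most one operation or relation. Replace variables by tuples constrained to the interpreting set, constants by chosen preimages, and equations by their defining systems with fresh auxiliary variables. This shows that preimages of e-definable sets are e-definable, whence transitivity. In the second assertion only finitely many fixed systems and constants are substituted, so the translation takes polynomial time.
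\end{proof}

\begin{lemma}\label{l:finite}
A module-finite algebra $D$ over a Noetherian scalar ring $S$ is e-interpretable in $S$.
\end{lemma}

\begin{proof}
Take a surjection of modules $S^n\to D$ and generators $r_1,\dots,r_k$ of its kernel. Tuples $x,y$ have the same image exactly when $x=y+\sum c_jr_j$ for some $c_j\in S$. Addition lifts to addition in $S^n$, and multiplication lifts to the bilinear map given by any choice of structure constants.
\end{proof}

\subsection{Finitely generated scalar rings}

\begin{lemma}\label{l:global}
Let $S$ be an infinite finitely generated scalar ring. There are a global field $K$ and a homomorphism $\varphi:S\to K$ such that the ring $D=O_K[\varphi(S)]$ is e-interpretable in $S$. The field $K$ is a number field if and only if $S$ has characteristic zero.
\end{lemma}

\begin{proof}
We first find a quotient $S_0$ of $S$ with a subring $O_0$ equal to $\Z$ or $\F_p[t]$. In characteristic zero take $S_0=S$ and $O_0=\Z$. Otherwise write the characteristic as a product of primes $p_1\cdots p_r$. The factors of the chain $S\supseteq p_1S\supseteq p_1p_2S\supseteq\dots\supseteq0$ are images of the groups $S/p_iS$, so $S_0=S/pS$ is infinite for some prime $p$. Its finitely many generators cannot all be algebraic over $\F_p$, so one of them generates a polynomial ring $O_0=\F_p[t]$.

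Let $K_0$ be the fraction field of $O_0$. The localization $S_0\otimes_{O_0}K_0$ is a nonzero finitely generated $K_0$-algebra. By the Nullstellensatz, its quotient by a maximal ideal is a finite extension $K$ of $K_0$. The resulting map $\varphi:S\to K$ has $O_0$ in its image. Since $O_K$ is module-finite over $O_0$, the ring $D$ is module-finite over $S$, and Lemma \ref{l:finite} applies.
\end{proof}

The next result is known (see \cite{Shl}), and is proved in Section \ref{s:appendix}. Here $\N=\{0,1,2,\dots\}$.

\begin{proposition}\label{p:arith}
Let $K$ be a global field.
\begin{enumerate}
\item $O_K$ is e-definable in $O_K[s_1,\dots,s_r]$ for any $s_1,\dots,s_r\in K$.
\item If $K$ has characteristic $p>0$, then $(\N;+,\cdot)$ and $\F_p[t]$ are e-interpretable in $O_K$.
\end{enumerate}
\end{proposition}

\section{From bilinear maps to scalar rings}

\begin{proof}[Proof of Theorem \ref{t:bilinear}]
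Choose generating tuples $a\in A^n$ and $b\in B^n$ of the same length, and let $M$ be the ring of $n\times n$ matrices over $\Lambda$. View elements of $A^n$ as columns and elements of $B^n$ as rows, so that $A^n=Ma$ and $B^n=bM$. For $x\in A^n$ and $y\in B^n$ let $x*y$ be the matrix $(f(x_i,y_j))\in C^{n\times n}$, and put $g=a*b$. Bilinearity gives
\begin{equation}\label{e:bilinear}
(Pa)*(bQ)=PgQ\qquad\text{for all }P,Q\in M.
\end{equation}

Let $E=Mg\cap gM$, a submodule of $C^{n\times n}$. Given $z,w\in E$, write $z=Pg$ and $w=gQ$, and define
\[
z\circ w=PgQ=Pw=zQ .
\]
The expression $Pw$ does not depend on the choice of $Q$, is linear in $w$, and lies in $Mg$ because $w$ does. Likewise $zQ$ does not depend on the choice of $P$, is linear in $z$, and lies in $gM$. So $\circ$ is a well-defined bilinear product on $E$. Its identity is $g$. It is associative, since for $Pg,w,gQ\in E$ both $(Pg\circ w)\circ gQ$ and $Pg\circ(w\circ gQ)$ equal $PwQ$.

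By \eqref{e:bilinear}, a matrix $z\in C^{n\times n}$ lies in $E$ if and only if
\[
\exists x\in A^n\ \exists y\in B^n:\qquad z=x*b,\quad z=a*y,
\]
and elements $z,w,s\in E$ satisfy $z\circ w=s$ if and only if
\[
\exists x\in A^n\ \exists y\in B^n:\qquad z=x*b,\quad w=a*y,\quad s=x*y .
\]
Read entry by entry, these are systems of equations involving only $f$ and the constants $a_i,b_j$. Addition and scalar multiplication in $E$ are entrywise. Thus $E$ is e-interpretable as a ring in $(A,B,C;f,\Lg)$, and as an algebra in $(A,B,C;f,\Lm)$.

Let $\Theta$ be the center of $E$. Both $E$ and $\Theta$ are finitely generated modules, being submodules of the Noetherian module $C^{n\times n}$. If $e_1,\dots,e_k$ generate $E$, then the equations $z\circ e_i=e_i\circ z$ define $\Theta$ in $E$. Finally, $\Theta$ contains $\Lambda g\cong\Lambda/J$.
\end{proof}

\section{Rings and algebras over finitely generated scalar rings}

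\subsection{The module-finite case}

\begin{proof}[Proof of Theorem \ref{t:main}]
The ring $\Lambda$ is Noetherian by Hilbert's basis theorem. Apply Theorem \ref{t:bilinear} to the product $R\times R\to R$. We obtain a finitely generated scalar ring $\Theta\supseteq\Lambda/J$, e-interpretable in $(R;\Lr)$, where $J$ is the annihilator of $R^2$. Note that $R^2$ is finite if and only if $\Lambda/J$ is finite. Indeed, $R^2$ is a finitely generated $\Lambda/J$-module, and $\Lambda/J\cong\Lambda g\subseteq(R^2)^{n\times n}$.

\emph{Items 1 and 2.} If $R^2$ is infinite, then so is $\Theta$. Lemma \ref{l:global} e-interprets a ring $D=O_K[\varphi(\Theta)]$ in $\Theta$. If $\Lambda=\Z$, then $J=0$ and $\Theta$ is integral over $\Z$, so $K$ is a number field and $D=O_K$. In general $O_K$ is e-definable in $D$ by Proposition \ref{p:arith}(1). Item 1 follows from Lemma \ref{l:trans}.

If $\Lambda$ has positive characteristic, then so have $\Theta$ and $K$. By Proposition \ref{p:arith}(2) and Lemma \ref{l:trans}, both $\F_p[t]$ and $(\N;+,\cdot)$ are e-interpretable in $(R;\Lr)$, and their Diophantine problems reduce to $\DP(R;\Lr)$. As $\DP(\N;+,\cdot)$ is undecidable \cite{DPR,Mat}, Item 2 follows.

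\emph{Item 3.} If $R^2$ is finite, then so are $\Lambda/J$ and $R/JR$. Fix generators $\lambda_1,\dots,\lambda_k$ of $J$ and a finite set $F$ of representatives for $R/JR$. Since $JR$ annihilates $R$ on both sides, $z=xy$ holds if and only if, for some $c,d\in F$, the system
\[
x=c+\sum_i\lambda_ix_i,\qquad y=d+\sum_i\lambda_iy_i,\qquad z=cd
\]
can be solved for the $x_i,y_i\in R$. This is a system in $\Lm$, because $cd$ is one of finitely many fixed constants. Any system in $\Lal$ can be rewritten so that products occur only in equations $z=xy$. Its solvability is therefore equivalent to that of at least one member of a finite, computable list of systems in $\Lm$. This proves the implication. For $\Lambda=\Z$, a presentation of the group $R$ turns systems in $\Lm$ into linear systems over $\Z$, which are decided by the Smith normal form.
\end{proof}

\subsection{Commutative algebras without an identity}

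Since Items 1 and 2 hold in $\Lr$, we are free to change the scalars. This gives Theorems 1.3 and 1.4 of \cite{GMO} at once; for a ring of characteristic $n$, take $\Lambda=\Z/n\Z$ below.

\begin{corollary}
Let $L$ be a finitely generated associative commutative algebra over a finitely generated scalar ring $\Lambda$. If $L^2$ is infinite, then the ring of integers $O$ of some global field is e-interpretable in $(L;\Lr)$, and $\DP(O)$ is Karp-reducible to $\DP(L;\Lr)$. If moreover $\Lambda$ has positive characteristic, then one can take $O=\F_p[t]$, and $\DP(L;\Lr)$ is undecidable.
\end{corollary}

\begin{proof}
As in \cite{GMO}, adjoin an identity to form $\Lambda\oplus L$. This is a finitely generated scalar ring with the same characteristic as $\Lambda$. Its ideal $L$ is a module-finite algebra over it, so Theorem \ref{t:main} applies.
\end{proof}

\section{Appendix: rings of integers of global fields}\label{s:appendix}

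Here we prove Proposition \ref{p:arith}, by known methods. Lemma \ref{l:places} follows Eisentr\"ager's proof \cite{Eis05} that integrality at a prime is Diophantine, a result going back to J.~Robinson, Rumely and Shlapentokh. The definition of the nonzero elements is adapted from Denef and Lipshitz \cite{DL}. The proof of Item 2 combines unit groups of rank one and divisibility of exponents, as in Denef \cite{Denef}, with Pheidas's use of Artin--Schreier equations \cite{Phe}. It is short because we only have to interpret $\F_p[t]$. The theorem of Shlapentokh quoted in \cite{GMO} does more, and defines $\F_p[t]$ as a subset of $O_K$.

Let $\Sigma$ be a finite nonempty set of places of $K$ containing the archimedean ones, and let $O_\Sigma$ be the Dedekind domain of elements integral outside $\Sigma$. Thus $O_K=O_{\Sigma_\infty}$, where $\Sigma_\infty$ consists of the archimedean places or of the poles of $t$. We identify a non-archimedean place $v$ with its normalized valuation, and write $K_v$ for the completion. In characteristic $p$ we put $\wp(x)=x^p-x$. We use the following standard theorems.

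\begin{itemize}
\item[(Q)] For each finite set $\Delta$ of non-archimedean places of even cardinality, there is a quaternion algebra $H$ over $K$ such that $H\otimes K_v$ is a division algebra exactly for $v\in\Delta$. A separable quadratic field extension $L$ of $K$ embeds in $H$ if $L\otimes K_v$ is a field for all $v\in\Delta$ \cite[Section 14.6]{Voight}.
\item[(U)] If $K$ is a function field with constant field $\F$, then $O_\Sigma^\times\cong\F^\times\times\Z^{|\Sigma|-1}$ \cite[Chapter 14]{Rosen}.
\item[(AS)] If $k$ is a field of characteristic $p$ and $W$ is a finite additive subgroup with $W\cap\wp(k)=0$, then the roots of the equations $\wp(X)=w$, $w\in W$, generate an extension of degree $|W|$ \cite[Chapter VI, \S8]{Lang}.
\item[(DPRM)] Every computably enumerable subset of $\N^k$ is e-definable in $(\N;+,\cdot)$ \cite{DPR,Mat}.
\end{itemize}

\begin{lemma}\label{l:places}
If $\Sigma\subseteq\Sigma'$ are sets of places as above, then $O_\Sigma$ is e-definable in $D=O_{\Sigma'}$.
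\end{lemma}

\begin{proof}
First we express the condition $d\ne0$. As $D$ is not local, it has non-units $\alpha,\beta$ with $\alpha+\beta=1$. Then $d\neq0$ if and only if $d$ divides $(\alpha w-1)(\beta w-1)$ for some $w\in D$. Indeed, this product never vanishes. If $d\ne0$, then the finite ring $D/dD$ is a product of local rings, in each of which $\alpha$ or $\beta$ is invertible, so a suitable $w$ exists.

Choose a finite nonempty set of places $\Delta\supseteq\Sigma'\setminus\Sigma$, disjoint from $\Sigma$ and of even cardinality. Take $H$ as in (Q), and $\pi\in O_\Sigma$ with $v(\pi)=1$ for all $v\in\Delta$. With $\trd$ and $\nrd$ denoting reduced trace and norm, put
\[
T=\{s\in D\mid \trd(h)=s\text{ and }\nrd(h)=\pi\text{ for some }h\in H\}.
\]
Scale a basis of $H$ so that the forms $\trd$ and $\nrd$ have coefficients in $D$. Then $T$ is e-defined by $\trd(x)=sd$, $\nrd(x)=\pi d^2$ and $d\ne0$, with $x\in D^4$ and $d\in D$.

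If $v\in\Delta$ and $v(s)<0$, then $X^2-sX+\pi$ has two distinct roots in $K_v$, by Hensel's lemma applied to $Y^2-Y+\pi/s^2$. But the reduced characteristic polynomial of an element of the division algebra $H\otimes K_v$ is irreducible or a square. Hence $T\subseteq O_\Sigma$.

Let $I$ be the ideal of all $s\in O_\Sigma$ with $v(s)>0$ for every $v\in\Delta$. For nonzero $s\in I$ the polynomial $X^2-sX+\pi$ is Eisenstein at every $v\in\Delta$, and separable. By (Q) the field it defines embeds in $H$, so $s\in T$. Consequently $O_\Sigma=T+F$, where $F\subseteq O_\Sigma$ consists of two representatives of each of the finitely many classes modulo $I$. The set $F$ is defined by the equation $\prod_{c\in F}(y-c)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:arith}]
A ring between a Dedekind domain and its fraction field is the intersection of the valuation rings containing it. So $O_K[s_1,\dots,s_r]=O_{\Sigma'}$, where $\Sigma'$ consists of $\Sigma_\infty$ and the poles of the $s_i$. Item 1 is thus a case of Lemma \ref{l:places}. We prove Item 2 in three steps.

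\medskip
\noindent\emph{Step 1: The powers of one element.}
By Lemma \ref{l:finite} we may replace $K$ by a finite extension, and so assume that $t=\varepsilon+\varepsilon^{-1}$ with $\varepsilon\in K$. Then $t$ has two distinct poles $v_1,v_2$, namely a zero and a pole of $\varepsilon$. By Lemma \ref{l:places}, the rings $D_1=O_{\{v_1\}}$ and $D_2=O_{\{v_1,v_2\}}$ are e-definable in $O_K$.

By (U), the $(|\F|-1)$-th powers of the units of $D_2$ form an infinite cyclic group $u^\Z$, and this group is e-definable. Inverting $u$ if necessary, we may assume that its pole is $v_1$ and its zero is $v_2$. Then $u^\N=u^\Z\cap D_1$ is e-definable. We will use only this and the fact that $v_1$ is the unique pole of $u$. Both properties pass to positive powers of $u$.

\medskip
\noindent\emph{Step 2: Relations between exponents.}
Let $V$ be the $\F_p$-span of the $u^k$ with $k\geq1$ prime to $p$. A non-constant polynomial in $\wp(\F_p(u))$ has degree divisible by $p$, so $V\cap\wp(\F_p(u))=0$. By (AS), the group $V\cap\wp(K)$ has at most $[K:\F_p(u)]$ elements. Choose a positive integer $\ell$, prime to $p$ and larger than their degrees. After replacing $u$ by $u^\ell$, we have $V\cap\wp(K)=0$.

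For $m,n\geq1$ write $m\sim n$ if $m$ and $n$ have the same prime-to-$p$ part. Then
\begin{align*}
m\mid n&\iff u^m-1\text{ divides }u^n-1\text{ in }D_1 &&(m,n\geq0),\\
m\sim n&\iff u^m-u^n\in\wp(D_1) &&(m,n\geq1).
\end{align*}
The first equivalence holds in $\F_p[u]$, and $D_1\cap\F_p(u)=\F_p[u]$ because $v_1$ is the only pole of $u$. For the second, the identity $u^{pk}-u^k=\wp(u^k)$ lets us replace $m$ and $n$ by their prime-to-$p$ parts. Then $u^m-u^n$ lies in $V$, so it lies in $\wp(D_1)$ only if it is zero.

Multiplying powers adds exponents, and $m<n$ means that $m+k+1=n$ for some $k\in\N$. Hence $u^n\mapsto n$ is an e-interpretation of $(\N;+,<,\mid,\sim)$ in $O_K$.

\medskip
\noindent\emph{Step 3: Multiplication.}
We claim that $y=x^2$ in $\N$ if and only if there are $q,r,h\in\N$ with
\begin{gather}
1<q<r,\qquad q\sim1,\qquad r\sim1,\qquad q+r\sim 1+q,\label{e:a}\\
0<h,\qquad x+1\mid h,\qquad x+2\mid h,\qquad h+y<q,\label{e:b}\\
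q+x\mid r-y.\label{e:c}
\end{gather}
If $1<q<r$ are powers of $p$, the prime-to-$p$ part of $q+r$ is $1+r/q$. So \eqref{e:a} says exactly that $q>1$ is a power of $p$ and $r=q^2$. Conditions \eqref{e:b} give $h\geq(x+1)(x+2)$, and so $|x^2-y|<q$. Since $q^2\equiv x^2$ modulo $q+x$, condition \eqref{e:c} now forces $y=x^2$. Conversely, if $y=x^2$, take $h=(x+1)(x+2)$, any power $q>h+y$ of $p$, and $r=q^2$.

Squaring defines multiplication through $(x+y)^2=x^2+2xy+y^2$, so $(\N;+,\cdot)$ is e-interpretable in $O_K$. Finally, code an element of $\F_p[t]$ by the number whose digits in base $p$ are its coefficients. The ring operations become computable functions, so by (DPRM) this coding e-interprets $\F_p[t]$ in $(\N;+,\cdot)$, and hence in $O_K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHS} L.~Alp\"oge, M.~Bhargava, W.~Ho and A.~Shnidman. Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field. \emph{Invent. Math.}, 2026.

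\bibitem{DPR} M.~Davis, H.~Putnam and J.~Robinson. The decision problem for exponential diophantine equations. \emph{Ann. of Math.} 74 (1961), 425--436.

\bibitem{Denef} J.~Denef. The Diophantine problem for polynomial rings of positive characteristic. In \emph{Logic Colloquium '78}, North-Holland, 1979, 131--145.

\bibitem{DL} J.~Denef and L.~Lipshitz. Diophantine sets over some rings of algebraic integers. \emph{J. London Math. Soc.} 18 (1978), 385--391.

\bibitem{DG} V.~Diekert and P.~Gastin. Pure future local temporal logics are expressively complete for Mazurkiewicz traces. \emph{Inform. and Comput.} 204 (2006), 1597--1619.

\bibitem{DK} V.~Diekert and M.~Kufleitner. A survey on the local divisor technique. arXiv:1410.6026.

\bibitem{Eis03} K.~Eisentr\"ager. \emph{Hilbert's tenth problem and arithmetic geometry}. PhD thesis, University of California, Berkeley, 2003.

\bibitem{Eis05} K.~Eisentr\"ager. Integrality at a prime for global fields and the perfect closure of global fields of characteristic $p>2$. \emph{J. Number Theory} 114 (2005), 170--181. arXiv:math/0310224.

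\bibitem{GMO} A.~Garreta, A.~Miasnikov and D.~Ovchinnikov. Studying the Diophantine problem in finitely generated rings and algebras via bilinear maps. arXiv:1805.02573.

\bibitem{KM} O.~Kharlampovich and A.~Myasnikov. Equations in algebras. arXiv:1606.03617.

\bibitem{KP} P.~Koymans and C.~Pagano. Hilbert's tenth problem via additive combinatorics. arXiv:2412.01768.

\bibitem{Lang} S.~Lang. \emph{Algebra}, revised third edition. Springer, 2002.

\bibitem{Mat} Yu.~Matiyasevich. Enumerable sets are Diophantine. \emph{Dokl. Akad. Nauk SSSR} 191 (1970), 279--282.

\bibitem{Mey} K.~Meyberg. \emph{Lectures on algebras and triple systems}. University of Virginia, 1972.

\bibitem{Mya} A.~Myasnikov. Definable invariants of bilinear mappings. \emph{Siberian Math. J.} 31 (1990), 89--99.

\bibitem{Phe} T.~Pheidas. An undecidability result for power series rings of positive characteristic. II. \emph{Proc. Amer. Math. Soc.} 100 (1987), 526--530.

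\bibitem{Rosen} M.~Rosen. \emph{Number theory in function fields}. Springer, 2002.

\bibitem{Shl} A.~Shlapentokh. \emph{Hilbert's tenth problem: Diophantine classes and extensions to global fields}. Cambridge University Press, 2007.

\bibitem{Voight} J.~Voight. \emph{Quaternion algebras}. Springer, 2021.

\bibitem{Wil} J.~B.~Wilson. Division, adjoints, and dualities of bilinear maps. arXiv:1007.4329.

\end{thebibliography}

\end{document}
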